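\documentclass[12pt, a4paper]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand\R{{\mathbb R}}
\newcommand\FF{{\mathcal F}}
\newcommand\dd{\,\mathrm{d}}

\title{Moser's trick for the multi-marginal Schr\"odinger system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Carlier and Laborde that the multi-marginal Schr\"odinger system has a unique normalized solution in $L^\infty$, which depends smoothly on the marginals. The flow of a bounded vector field reduces the system to the case of a constant kernel, where it is solved by a formula.
\end{abstract}

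\medskip

\textbf{MS Classification:} 45G15, 49K40, 34G20.

\section{Introduction}\label{sec-intro}

Entropic regularization replaces an optimal transport problem by the minimization of a relative entropy among measures with $N$ prescribed marginals. It is widely used in computations; for its history, see L\'eonard \cite{Leo}. The expected minimizer is a given kernel $K$ multiplied by $e^{\varphi_1(x_1)+\dots+\varphi_N(x_N)}$. The marginal constraints then become $N$ nonlinear integral equations for the potentials $\varphi_i$, known as the Schr\"odinger system. For $N=2$, it can be solved by a contraction argument in Hilbert's projective metric, see Borwein, Lewis and Nussbaum \cite{BLN}.

\smallskip

For arbitrary $N$, and data bounded above and away from zero, Carlier and Laborde \cite{CL} proved that the potentials exist in $L^\infty$, are unique once normalized, and are $C^\infty$ functions of the marginals. They obtain local invertibility from the Fredholm alternative and the inverse function theorem, injectivity from strict concavity, and surjectivity from a priori bounds, weak-$*$ compactness and connectedness. Di Marino and Gerolin \cite{DMG} later gave a variational proof of existence, and Carlier \cite{Car} gave an elementary proof that the Sinkhorn iterates converge linearly. These arguments bound a sequence of approximate solutions and then pass to the limit. They leave smooth dependence to a separate study of the linearized system, as in \cite{CL} or in Carlier, Chizat and Laborde \cite{CCL}.

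\smallskip

The aim of this note is to obtain all three assertions at once from a single linear estimate. We deform the kernel from $1$ to $K$ along $K^t$ and move the potentials so that the marginals stay fixed. The required velocity is a weighted orthogonal projection of $-\log K$ onto sums of functions of one variable. We show that it is bounded in $L^\infty$ \emph{independently of the potentials}, because these only replace one product measure by another. The flow is therefore a global diffeomorphism, and it carries the explicit solution for the kernel $1$ to the solution for $K$. The tools are projection in a Hilbert space and the Cauchy--Lipschitz theorem. We need no compactness, Fredholm theory, inverse function theorem, optimization problem or a priori bound on solutions, and there is no separate proof of uniqueness.

\smallskip

The deformation method is that of Moser \cite{Mos}. Continuation in the cost was used in optimal transport by Carlier, Galichon and Santambrogio \cite{CGS}, and in the discrete entropic multi-marginal problem by Nenna and Pass \cite{NP}. The closest work is that of Hiew, Nenna and Pass \cite{HNP}, where our equation \eqref{ode} appears for finitely supported marginals (a treatment of general marginals is announced there). They use it to characterize and compute a curve of optimal potentials whose existence is already known. Projections onto additive functions are classical in statistics, see Stone \cite{Sto} and Mammen, Linton and Nielsen \cite{MLN}, and the passage from an $L^2$ to an $L^\infty$ bound occurs in \cite[Section 5]{CL}, with constants that rely on a bound for the potentials. What is added here is the uniformity of the estimate, which turns the differential equation into a proof of well-posedness.

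\smallskip

Section \ref{sec-prel} fixes the notation and solves the system for $K=1$. Section \ref{sec-lin} contains the linear estimate, and Section \ref{sec-glob} the main theorem. In Section \ref{sec-furth} we also recover the Lipschitz bounds of \cite{CL}.

\section{Preliminaries}\label{sec-prel}

\subsection{Data and notation}

Let $N\ge2$, let $(X_i,\FF_i,m_i)$, $1\le i\le N$, be arbitrary probability spaces, and let $(X,\FF,m)$ be their product. The index $-i$ means that the $i$-th factor is omitted. We write $L^\infty_{++}$ for the open subset of $L^\infty$ formed by the functions with positive essential infimum. The maps $\exp:L^\infty\to L^\infty_{++}$ and $\log:L^\infty_{++}\to L^\infty$ are $C^\infty$. Potentials and marginals belong respectively to the Banach spaces
\begin{align*}
E&:=\Big\{\varphi\in\prod_{i=1}^N L^\infty(m_i):\ \int\varphi_i\dd m_i=0\text{ for }i<N\Big\},\\
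F&:=\Big\{\mu\in\prod_{i=1}^N L^\infty(m_i):\ \int\mu_1\dd m_1=\dots=\int\mu_N\dd m_N\Big\}.
\end{align*}
For $\mu\in F$ we denote the common integral by $\bar\mu$, and we set $F_{++}:=F\cap\prod_i L^\infty_{++}(m_i)$. Taking marginals defines a bounded linear map
\[
\pi=(\pi_1,\dots,\pi_N):L^\infty(m)\to F,\qquad (\pi_if)(x_i):=\int f(x_i,x_{-i})\dd m_{-i}(x_{-i}).
\]

Let $V\subset L^\infty(m)$ be the space of \emph{additive} functions $u(x)=\sum_i\varphi_i(x_i)$, with $\varphi_i\in L^\infty(m_i)$. Each $u\in V$ has exactly one such representation with $\varphi\in E$, namely
\begin{equation}\label{ident}
\varphi_i=\pi_iu-\int u\dd m\quad(i<N),\qquad\varphi_N=\pi_Nu.
\end{equation}
Thus $V$ is a Banach space isomorphic to $E$, and we identify the two. Given $K\in L^\infty_{++}(m)$ and $\mu\in F_{++}$, the Schr\"odinger system is
\begin{equation}\label{sys}
\pi(Ke^u)=\mu,\qquad u\in V.
\end{equation}

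\subsection{The constant kernel}\label{sec-const}

For $K=1$, the unique solution of \eqref{sys} is
\begin{equation}\label{S0}
S_0(\mu)(x):=\sum_{i=1}^N\log\mu_i(x_i)-(N-1)\log\bar\mu.
\end{equation}
Indeed, $e^{S_0(\mu)}=\bar\mu^{1-N}\prod_i\mu_i$ has marginals $\mu$. Conversely, suppose that $\pi(e^u)=\mu$ with $u=\sum_i\varphi_i$, and put $z_i:=\int e^{\varphi_i}\dd m_i$. Then $\bar\mu=\prod_iz_i$ and $\mu_i=\bar\mu e^{\varphi_i}/z_i$, so that $\prod_i\mu_i=\bar\mu^{N-1}e^u$. Formula \eqref{S0} also shows that $S_0\in C^\infty(F_{++},V)$.

\section{Invertibility of the linearized system}\label{sec-lin}

For $k\in L^\infty_{++}(m)$, set $\kappa(k):=\|k\|_\infty\|1/k\|_\infty$. The point of the following estimate is that its constant does not involve $u$.

\begin{prop}\label{proj}
Let $\gamma=ke^u$ with $k\in L^\infty_{++}(m)$ and $u\in V$. For every $f\in L^\infty(m)$ there is a unique $h\in V$, denoted by $P_\gamma f$, such that $\pi(\gamma h)=\pi(\gamma f)$. Moreover,
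\begin{equation}\label{bound}
\|P_\gamma f\|_\infty\le N\big(1+\kappa(k)\big)\|f\|_\infty.
\end{equation}
\end{prop}

\begin{proof}
Write $\kappa=\kappa(k)$. Since $u$ is additive, the probability measure $p$ proportional to $e^um$ is a product $p_1\otimes\dots\otimes p_N$ of probability measures. Let $W_i\subset L^2(p)$ consist of the functions of $x_i$ alone, required to have zero $p$-mean if $i<N$. These closed subspaces are mutually orthogonal, so their sum $W$ is closed. It contains every square integrable function of a single variable.

Let $h=\sum_ih_i$, with $h_i\in W_i$, be the orthogonal projection of $f$ onto $W$ for the equivalent scalar product of $L^2(kp)$. Testing against functions of $x_i$, we see that $h$ is the only element of $W$ such that
\begin{equation}\label{normal}
\int k\,(h-f)\dd p_{-i}=0\quad\text{for every $i$ and a.e. $x_i$}.
\end{equation}
Up to a positive factor depending on $x_i$, this integral is $\int\gamma\,(h-f)\dd m_{-i}$. It therefore only remains to bound the $h_i$.

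The function $g_i:=h-h_i$ depends on $x_{-i}$ only. Pythagoras' theorem in $L^2(p)$ and the inequality $\int kh^2\dd p\le\int kf^2\dd p$ give
\[
\|g_i\|_{L^2(p)}\le\|h\|_{L^2(p)}\le\sqrt\kappa\,\|f\|_\infty.
\]
For a.e. fixed $x_i$, the function $q:=k/\int k\dd p_{-i}$ is a probability density with respect to $p_{-i}$, and $q\le\kappa$. By \eqref{normal} and the Cauchy--Schwarz inequality,
\[
|h_i(x_i)|=\Big|\int(f-g_i)\,q\dd p_{-i}\Big|\le\|f\|_\infty+\sqrt\kappa\,\|g_i\|_{L^2(p)}\le(1+\kappa)\|f\|_\infty.
\]
Hence $h\in V$, and summing over $i$ gives \eqref{bound}.
\end{proof}

Taking $u=0$ shows that $P_\gamma$ is defined for every $\gamma\in L^\infty_{++}(m)$.

\begin{lem}\label{smooth}
The map $(\gamma,f)\mapsto P_\gamma f$ is $C^\infty$ from $L^\infty_{++}(m)\times L^\infty(m)$ to $V$.
\end{lem}

\begin{proof}
Define $A_\gamma:V\to F$ by $A_\gamma h:=\pi(\gamma h)$. For $\theta\in F$, the function $J\theta:=\sum_i\theta_i(x_i)-(N-1)\bar\theta$ has marginals $\theta$. By Proposition \ref{proj}, $A_\gamma$ is therefore an isomorphism, with
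\begin{equation}\label{inverse}
A_\gamma^{-1}\theta=P_\gamma(\gamma^{-1}J\theta).
\end{equation}
The map $\gamma\mapsto A_\gamma$ is linear and bounded, and inversion of isomorphisms is $C^\infty$. Hence $P_\gamma f=A_\gamma^{-1}\pi(\gamma f)$ is $C^\infty$ in $(\gamma,f)$.
\end{proof}

\section{The global flow and well-posedness}\label{sec-glob}

We recall the Cauchy--Lipschitz theorem in a Banach space $V$ (see \cite[Chapter IV, \S1]{Lang}). If $Z\in C^\infty(\R\times V,V)$, then the equation $\dot u_t=Z(t,u_t)$ has a unique maximal solution for each initial time and value. This solution is defined on an open interval, and depends in a $C^\infty$ way on $t$ and on the initial value.

If moreover $Z$ is bounded on $I\times V$ for every bounded interval $I$, then all solutions are global. Indeed, near a finite endpoint a solution would be Lipschitz in $t$, so it would have a limit from which it could be continued. The map $u_0\mapsto u_1$ is then a $C^\infty$ diffeomorphism of $V$, whose inverse is obtained by solving the equation backwards.

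We can now prove the theorem of Carlier and Laborde \cite[Theorem 4.3]{CL}.

\begin{thm}\label{main}
Let $K\in L^\infty_{++}(m)$. For each $\mu\in F_{++}$, the system \eqref{sys} has exactly one solution $S(\mu)$ in $V\simeq E$, and the map $S:F_{++}\to E$ is of class $C^\infty$.
\end{thm}

\begin{proof}
Consider in $V$ the differential equation
\begin{equation}\label{ode}
\dot u_t=Z(t,u_t),\qquad Z(t,u):=-P_{K^te^u}(\log K).
\end{equation}
The field $Z$ is $C^\infty$ by Lemma \ref{smooth}, and Proposition \ref{proj} with $k=K^t$ gives
\begin{equation}\label{speed}
\|Z(t,u)\|_\infty\le N\big(1+\kappa(K)^{|t|}\big)\|\log K\|_\infty\quad\text{for all }(t,u)\in\R\times V.
\end{equation}
Hence $\Phi:u_0\mapsto u_1$ is a $C^\infty$ diffeomorphism of $V$. Along any solution, the definition of $P_\gamma$ yields
\[
\frac{\mathrm d}{\mathrm dt}\,\pi(K^te^{u_t})=\pi\big(K^te^{u_t}(\log K+\dot u_t)\big)=0.
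\]
Thus $\pi(Ke^{\Phi(u)})=\pi(e^u)$ for every $u\in V$. By Section \ref{sec-const}, $\Phi(u)$ solves \eqref{sys} if and only if $u=S_0(\mu)$. As $\Phi$ is a bijection, \eqref{sys} has exactly one solution, and it is given by the $C^\infty$ map
\[
S=\Phi\circ S_0.\qedhere
\]
\end{proof}

\section{Further properties of the solution map}\label{sec-furth}

The equation \eqref{ode} depends smoothly on the parameter $K$, so the solution of \eqref{sys} is in fact jointly $C^\infty$ in $(K,\mu)$. Integrating \eqref{speed} over $[0,1]$ also gives the explicit bound
\begin{equation}\label{apriori}
\|S(\mu)-S_0(\mu)\|_{L^\infty(m)}\le N\big(1+\kappa(K)\big)\|\log K\|_\infty.
\end{equation}
From it we recover the Lipschitz estimates of \cite[Theorem 5.2]{CL}. For $M\ge1$, let $F_{++,M}$ be the convex set of all $\mu\in F$ such that $1/M\le\mu_i\le M$ a.e. for every $i$.

\begin{cor}
There is a constant $C$, depending only on $N$, $M$ and $\|\log K\|_\infty$, such that for $r\in\{2,\infty\}$ and all $\mu,\nu\in F_{++,M}$,
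\[
\|S(\mu)-S(\nu)\|_{L^r}\le C\|\mu-\nu\|_{L^r}.
\]
\end{cor}

\begin{proof}
By \eqref{ident}, the $L^r$ norms on $E$ and $V$ are equivalent, with constants depending only on $N$, so we may work in $V$. Let $\mu\in F_{++,M}$ and $\gamma:=Ke^{S(\mu)}$. By \eqref{S0} and \eqref{apriori}, we have $1/R\le\gamma\le R$ for some $R$ depending only on $N$, $M$ and $\|\log K\|_\infty$. Differentiating \eqref{sys} and using \eqref{inverse}, we find
\[
S'(\mu)\theta=P_\gamma(\gamma^{-1}J\theta),\qquad\theta\in F.
\]
In both norms, $J$ is bounded in terms of $N$ only. The operator $P_\gamma$ has norm at most $N(1+\kappa(K))$ in $L^\infty(m)$ by \eqref{bound}. Being an orthogonal projection in $L^2(\gamma m)$, it has norm at most $R$ in $L^2(m)$. We conclude by integrating $S'$ along the segment from $\mu$ to $\nu$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BLN}
J.~M. Borwein, A.~S. Lewis and R.~D. Nussbaum.
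Entropy minimization, $DAD$ problems, and doubly stochastic kernels.
\emph{J. Funct. Anal.}, 123:264--307, 1994.

\bibitem{Car}
G.~Carlier.
On the linear convergence of the multimarginal Sinkhorn algorithm.
\emph{SIAM J. Optim.}, 32:786--794, 2022.

\bibitem{CCL}
G.~Carlier, L.~Chizat and M.~Laborde.
Displacement smoothness of entropic optimal transport.
arXiv:2210.00225.

\bibitem{CGS}
G.~Carlier, A.~Galichon and F.~Santambrogio.
From Knothe's transport to Brenier's map and a continuation method for optimal transport.
\emph{SIAM J. Math. Anal.}, 41:2554--2576, 2010.

\bibitem{CL}
G.~Carlier and M.~Laborde.
A differential approach to the multi-marginal Schr\"odinger system.
\emph{SIAM J. Math. Anal.}, 52:709--717, 2020. Numbering as in arXiv:1811.05207.

\bibitem{DMG}
S.~Di~Marino and A.~Gerolin.
An optimal transport approach for the Schr\"odinger bridge problem and convergence of Sinkhorn algorithm.
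\emph{J. Sci. Comput.}, 85, 2020. arXiv:1911.06850.

\bibitem{HNP}
J.~Z.-G. Hiew, L.~Nenna and B.~Pass.
An ordinary differential equation for entropic optimal transport and its linearly constrained variants.
arXiv:2403.20238.

\bibitem{Lang}
S.~Lang.
\emph{Fundamentals of Differential Geometry}.
Graduate Texts in Mathematics 191, Springer, 1999.

\bibitem{Leo}
C.~L\'eonard.
A survey of the Schr\"odinger problem and some of its connections with optimal transport.
\emph{Discrete Contin. Dyn. Syst.}, 34:1533--1574, 2014.

\bibitem{MLN}
E.~Mammen, O.~Linton and J.~Nielsen.
The existence and asymptotic properties of a backfitting projection algorithm under weak conditions.
\emph{Ann. Statist.}, 27:1443--1490, 1999.

\bibitem{Mos}
J.~Moser.
On the volume elements on a manifold.
\emph{Trans. Amer. Math. Soc.}, 120:286--294, 1965.

\bibitem{NP}
L.~Nenna and B.~Pass.
An ODE characterisation of multi-marginal optimal transport with pairwise cost functions.
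arXiv:2212.12492.

\bibitem{Sto}
C.~J. Stone.
Additive regression and other nonparametric models.
\emph{Ann. Statist.}, 13:689--705, 1985.

\end{thebibliography}

\end{document}
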